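# Tilings by nonflat squares and parallelograms without the coplanarity hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedrich, Seitz and Stefanelli classified the arrangements of identical nonflat squares in $\mathbb R^3$ with the combinatorics of $\mathbb Z^2$, assuming that the four neighbours of every vertex are coplanar. We remove this assumption and require only that the four neighbours be distinct. Besides their corrugated sheets there is exactly a one-parameter family of helical tubes and one further tube, the *bellows*. The bellows exists precisely when the angle of the square exceeds $\pi/3$ and avoids two exceptional values. It follows that coplanarity is automatic when the vertices are uniformly separated. We obtain these results from a classification of the nondegenerate tilings by an arbitrary nonflat parallelogram. We also show that the patterns of the cells persist under small errors in the lengths.

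## 1. Setting and results

### 1.1. Tilings

A *tile* (a nonflat parallelogram) consists of four affinely independent points $P_{00},P_{10},P_{01},P_{11}\in\mathbb R^3$ with
$$|P_{10}-P_{00}|=|P_{11}-P_{01}|=a,\qquad |P_{01}-P_{00}|=|P_{11}-P_{10}|=b .$$
Its diagonals have lengths $d_+=|P_{11}-P_{00}|$ and $d_-=|P_{10}-P_{01}|$. A *tiling* is a map $y\colon\mathbb Z^2\to\mathbb R^3$ such that, for all $x$,
$$|y(x+e_1)-y(x)|=a,\qquad |y(x+e_2)-y(x)|=b,\qquad |y(x+e_1\pm e_2)-y(x)|=d_\pm . \tag{1}$$
Thus every cell of the lattice is mapped to a copy of the tile or of its mirror image. As in [1], self-intersections are allowed. The *square with angle* $\theta\in(0,\pi/2)$ is the tile with $a=b=1$ and $d_\pm=2\sin(\theta/2)$.

Put $D_iy(x)=y(x+e_i)-y(x-e_i)$. A tiling is *nondegenerate* if $D_1y(x)$ and $D_2y(x)$ are linearly independent for all $x$. For squares these two vectors are always orthogonal (§2), so nondegeneracy just means that the four neighbours of each vertex are distinct points.

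A vertex $x$ is *coplanar* if the four points $y(x\pm e_1)$, $y(x\pm e_2)$ lie in a plane. A tiling is *coplanar* if all its vertices are.

The basic examples are as follows. Let $\kappa$ be the dihedral angle of the tile, viewed as a tetrahedron, at $P_{00}P_{11}$. Put $\ell_1=(d_+^2+a^2-b^2)/(2d_+)$ and $\ell_2=d_+-\ell_1$. Take a plane polygonal line $(\Gamma_j)_{j\in\mathbb Z}$ with all sides $\sqrt{a^2-\ell_1^2}$ and all angles $\kappa$, turning left or right arbitrarily at each vertex. Then
$$y(m,n)=(\Gamma_{m-n},\ m\ell_1+n\ell_2) \tag{2}$$
is a tiling. Using the other diagonal, with $n$ replaced by $-n$, gives a second such family. We call these tilings and their isometric images *corrugations*.

### 1.2. Previous results

The best previous classification known to us is the main theorem of Friedrich, Seitz and Stefanelli [1, Theorem 2.8]; see also [2]. It is stated there in terms of $2\times2$ blocks of cells. In the present language it reads:

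> *The nondegenerate coplanar tilings by a nonflat square are exactly the corrugations.*

Coplanarity is essential to their proof. It leaves only 32 possible blocks, which are then treated by case analysis. Without it, each block has a continuous degree of freedom.

Meshes with nonflat faces have also been studied as mechanisms. The half-angle description of a vertex with equal opposite angles is classical; see Kokotsakis [3]. Nawratil [4] composed the resulting Möbius maps around a nonflat face to construct flexible $3\times3$ meshes, and [5, 6] classify large classes of such meshes. We use the same device, but we need all solutions on the infinite lattice, including rigid ones, with the chirality of every cell unknown.

Our helical tubes are nonflat analogues of the cylindrical flexions described by Stachel [7], and we claim no novelty for their mere existence. General nets of nonflat parallelograms, whose cells need not be congruent, are studied in [8].

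### 1.3. New results for squares

Identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$.

**Theorem 1.** *Let $0<\theta<\pi/2$ and $\mu=\cos\theta$. Up to isometries of $\mathbb R^3$ and symmetries of $\mathbb Z^2$, the tilings by the square with angle $\theta$ in which every vertex has four distinct neighbours are exactly the following.*

**(a)** *The corrugations.*

**(b)** *The helical tubes. For $s,t\in(\mu,1)$ with $st=\mu$,*
$$y(m,n)=\big(Re^{i(m\omega_1+n\omega_2)},\ m\tau_1-n\tau_2\big),$$
*where $\omega_1,\omega_2\in(0,\pi)$ and*
$$R=\frac{1+\mu}{2(s+t)},\quad \cos\omega_1=1-\frac sR,\quad \cos\omega_2=1-\frac tR,\quad \tau_1=\sqrt{\frac{t(1-s^2)}{s+t}},\quad \tau_2=\sqrt{\frac{s(1-t^2)}{s+t}} .$$

**(c)** *The bellows, which occurs if and only if $\theta>\pi/3$ and $\mu\notin\{\frac{5-\sqrt{17}}2,\frac{5-\sqrt{17}}4\}$. With $\epsilon=(-1)^{j+n}$,*
$$y(2j,n)=\big(re^{in\omega},\ 2jL+\epsilon\zeta\big),\qquad y(2j+1,n)=\big((cr-\epsilon\eta)e^{in\omega},\ (2j+1)L\big).$$
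*Here $c=\frac{1-\mu}{1+\mu}$, $\omega=2\arccos\sqrt c$, $d=\sqrt{2(1-\mu)}$, and*
$$r=\frac{1+\mu}{2d}\sqrt{\frac{1-2\mu}{\mu}},\quad \zeta=\frac\mu d,\quad \eta=\frac{\sqrt{\mu(2-\mu)}}d,\quad L=\frac{\sqrt{(1-2\mu)(2-\mu)}}d .$$

*The only overlap between the three families is that the helical tube with $s=t$ is a corrugation.*

A corrugation bends only about a lattice diagonal. In (b) the ratio $\tau_1/\tau_2$ takes every positive value, so the sheet can wrap around an axis in every lattice direction except the two coordinate directions. The bellows wraps in a coordinate direction.

Call $y$ *proper* if every bounded set contains $y(x)$ for only finitely many $x$. The conclusion of [1] now follows from hypotheses that involve little or no coplanarity.

**Corollary 2.** *Consider tilings by the square with angle $\theta$.*

1. *Every injective proper tiling is a corrugation. In particular, so is every tiling with $\inf_{x\ne x'}|y(x)-y(x')|>0$.*
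2. *If $\cos\theta\neq(9-4\sqrt2)/7$, every nondegenerate tiling with at least one coplanar vertex is a corrugation. For $\cos\theta=(9-4\sqrt2)/7$ this is false.*

Some distinctness hypothesis is needed in Theorem 1. For a square, $y(m,n)=P_{m\bmod 2,\,n\bmod 2}$ is a tiling. Each point $y(2i,2j)$ can be reflected independently in the plane $P_{10}P_{01}P_{11}$, which gives a two-dimensional array of free choices.

### 1.4. New results for all tiles

The permutation $P_{ij}\mapsto P_{1-i,1-j}$ preserves distances. So the tile has the same dihedral angle $\phi$ at both edges of length $a$, and the same dihedral angle $\psi$ at both edges of length $b$. Put $c=\cos\phi$ and $c'=\cos\psi$. For squares this agrees with the constant $c$ in Theorem 1.

The *chirality* of the cell with lower left corner $x=(m,n)$ is
$$\sigma_{m,n}=\operatorname{sgn}\det\big(y(x+e_1)-y(x),\ y(x+e_2)-y(x),\ y(x+e_1+e_2)-y(x)\big).$$

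Let $E,N,W,S$ be the unit vectors from $y(x)$ towards $y(x+e_1)$, $y(x+e_2)$, $y(x-e_1)$, $y(x-e_2)$. Write $\angle_u(v,w)\in\mathbb R/2\pi\mathbb Z$ for the angle of the right-handed rotation about $u$ that takes the half-plane $\mathbb Ru+\mathbb R_+v$ to $\mathbb Ru+\mathbb R_+w$. The *fold angles* at $x$ are
$$\alpha(x)=\pi-\angle_E(N,S),\qquad \beta(x)=\pi-\angle_N(W,E).$$
All equations between fold angles are modulo $2\pi$. By Proposition 7 below, $(\sigma,\alpha)$ determines a nondegenerate tiling up to an orientation-preserving isometry.

**Theorem 3.** *For any tile, the nondegenerate tilings are exactly those with the following data.*

**(T1) Coplanar tilings.** *For some $f,g\colon\mathbb Z\to\{\pm1\}$,*
$$\sigma_{m,n}=f(m+n+1)\,g(m-n),\qquad \alpha(m,n)=\phi\, f(m+n)\,g(m-n).$$
*The sets $I=\{i: f(i+1)=f(i)\}$ and $J=\{j:g(j+1)\ne g(j)\}$ satisfy one of the following.*

- **(T1a)** *$I$ or $J$ is empty. These tilings are the corrugations.*
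- **(T1b)** *Both are nonempty, and either $\phi=\pi/2$ and $I+J\subset2\mathbb Z$, or $\psi=\pi/2$ and $I+J\subset 2\mathbb Z+1$. Here $\sigma$ is constant along neither diagonal direction.*

**(T2) Uniform tilings.** *Both $\sigma$ and $\alpha$ are constant, and $\alpha\notin\{0,\pi,\pm\phi\}$.*

**(T3) Domino tilings.** *We have $\sigma_{m,n}=(-1)^{n+\lceil m/2\rceil}$ and*
$$\alpha(2j,n)=\alpha_0,\qquad \alpha(2j+1,n)=\alpha_0+2\phi(-1)^{j+n},\qquad \cos\alpha_0=\gamma:=\frac{2c^2+cc'-1}{c+c'} .$$
*These occur if and only if $2c+c'>1$ and $\gamma\ne\pm\cos2\phi$.*

**(T4) Striped tilings.** *We have $\phi=\pi/2$, $\sigma_{m,n}=(-1)^n$ and $\alpha(m,n)=\alpha_0+m\pi$, with $\alpha_0\notin\frac\pi2\mathbb Z$.*

*Types (T3) and (T4) include their lattice translates and their transposes, obtained by exchanging $m\leftrightarrow n$, $\alpha\leftrightarrow\beta$ and $\phi\leftrightarrow\psi$.*

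*Every tiling of type (T2), (T3) or (T4) is noncoplanar, stays within bounded distance of a line, and is not proper.*

The last result concerns cells that are only approximately congruent.

**Theorem 4.** *Fix a tile with $\phi,\psi\neq\pi/2$, for example any nonflat square. For every $\delta>0$ there is $\varepsilon>0$ with the following property. Suppose that $y\colon\mathbb Z^2\to\mathbb R^3$ satisfies each equation in (1) up to an error of at most $\varepsilon$, and that $|D_1y\times D_2y|\ge\delta$ everywhere. Then the chirality pattern of $y$ coincides on the whole lattice with that of an exact nondegenerate tiling.*

The proofs use only classical spherical trigonometry and do not rely on [1].

## 2. Reduction to equations for the fold angles

Let $\theta_1$ be the angle of the tile at $P_{00}$ and $P_{11}$, and $\theta_2$ its angle at $P_{10}$ and $P_{01}$.

**Lemma 5.** *We have $\theta_1+\theta_2<\pi$ and*
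$$\tan\frac\phi2\,\tan\frac\psi2=k:=\frac{\cos\frac{\theta_1+\theta_2}2}{\cos\frac{\theta_1-\theta_2}2}\in(0,1). \tag{3}$$
*In particular $\phi+\psi<\pi$ and $c+c'>0$. Moreover,*
$$1+\cos\theta_1\cos\theta_2-\sin\theta_1\sin\theta_2\cos\phi=\frac ab(\cos\theta_1+\cos\theta_2). \tag{4}$$

*Proof.* The three edges of the tetrahedron at $P_{00}$ define a spherical triangle. Its sides are $\theta_1$, $\angle P_{10}P_{00}P_{11}$ and $\angle P_{01}P_{00}P_{11}=\angle P_{10}P_{11}P_{00}$. The last two add up to $\pi-\theta_2$, so the triangle inequality gives $\theta_1<\pi-\theta_2$.

The angles adjacent to the side $\theta_1$ are $\phi$ and $\psi$, and the semiperimeter is $\varsigma=(\pi+\theta_1-\theta_2)/2$. The half-angle formulas give $\tan\frac\phi2\tan\frac\psi2=\sin(\varsigma-\theta_1)/\sin\varsigma$, which is (3).

For (4), let $u,v,v'$ be the unit vectors along $P_{10}-P_{00}$, $P_{01}-P_{00}$ and $P_{11}-P_{10}$. Then
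$$u\cdot v=\cos\theta_1,\quad u\cdot v'=-\cos\theta_2,\quad v\cdot v'=-\cos\theta_1\cos\theta_2+\sin\theta_1\sin\theta_2\cos\phi .$$
Expanding $|au+bv'-bv|^2=a^2$ gives (4). ∎

A *star* is a quadruple of unit vectors with
$$E\cdot N=W\cdot S=\cos\theta_1,\qquad E\cdot S=W\cdot N=\cos\theta_2 .$$
Every vertex of a tiling defines a star. Put $p=(E-W)/2$ and $q=(N-S)/2$, so that $D_1y=2ap$ and $D_2y=2bq$. The star is *nondegenerate* if $p$ and $q$ are independent. Note that $p\cdot q=(\cos\theta_1-\cos\theta_2)/2$, which vanishes for squares.

**Lemma 6.** *A nondegenerate star has the following properties.*

1. *A half-turn exchanges $E\leftrightarrow W$ and $N\leftrightarrow S$. Hence also $\alpha=\pi-\angle_W(S,N)$ and $\beta=\pi-\angle_S(E,W)$.*
2. *$\alpha\notin\{0,\pi\}$ and $\tan\frac\alpha2\tan\frac\beta2=k$.*
3. *The vertex is coplanar if and only if $\alpha=\pm\phi$.*

*Every $\alpha\notin\{0,\pi\}$ is attained by exactly one nondegenerate star, up to rotation.*

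*Proof.* Both $E+W$ and $N+S$ are orthogonal to $p$ and to $q$. With a unit normal $\nu$ to $p$ and $q$, we can therefore write
$$E,W=s\nu\pm p,\qquad N,S=t\nu\pm q,\qquad st=\tfrac12(\cos\theta_1+\cos\theta_2)>0 .$$
The half-turn about $\nu$ proves part 1.

Since $t\ne0$, the vectors $E,N,S$ are independent, so $\alpha\notin\{0,\pi\}$. Let $\hat E,\hat N,\hat S$ be the angles of the spherical triangle $ENS$, and let $\epsilon=\operatorname{sgn}\det(E,N,S)$. Then $\angle_E(N,S)=\epsilon\hat E$. By part 1,
$$\angle_N(W,E)=\angle_N(W,S)+\angle_N(S,E)=\angle_S(E,N)+\angle_N(S,E)=\epsilon(\hat S+\hat N).$$
Napier's analogy $\tan\frac{\hat N+\hat S}2=k^{-1}\cot\frac{\hat E}2$ now gives part 2.

The four neighbours $a(s\nu\pm p)$ and $b(t\nu\pm q)$ are coplanar exactly when $as=bt$. This is equivalent to $2t^2=\frac ab(\cos\theta_1+\cos\theta_2)$. The spherical law of cosines gives
$$2t^2=1+N\cdot S=1+\cos\theta_1\cos\theta_2-\sin\theta_1\sin\theta_2\cos\alpha . \tag{5}$$
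Comparing with (4) proves part 3.

Finally, an angle $\alpha\notin\{0,\pi\}$ determines independent vectors $E,N,S$ up to rotation. The vector $W$ must be the image of $E$ under the half-turn about $N+S$. This choice gives a star, and the star is nondegenerate because $E-W\notin\operatorname{span}(N,S)$. ∎

By (5), the length $|D_2y(x)|$ and the number $\cos\alpha(x)$ determine each other.

**Proposition 7.** *Nondegenerate tilings, up to orientation-preserving isometries, correspond bijectively to triples $(\sigma,\alpha,\beta)$ with $\sigma_{m,n}\in\{\pm1\}$, $\alpha\notin\{0,\pi\}$, $\tan\frac\alpha2\tan\frac\beta2=k$, and*
$$\begin{aligned}\alpha(m+1,n)-\alpha(m,n)&=\phi\,(\sigma_{m,n}-\sigma_{m,n-1}),\\ \beta(m,n+1)-\beta(m,n)&=\psi\,(\sigma_{m,n}-\sigma_{m-1,n}).\end{aligned} \tag{6}$$

*Proof.* We use three facts: $\angle_u$ is additive, $\angle_{-u}(v,w)=\angle_u(w,v)$, and $\sin\angle_u(v,w)$ has the sign of $\det(u,v,w)$.

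*Necessity.* Let $x=(m,n)$, and mark the star at $x+e_1$ by primes. Put $u=E=-W'$. The two cells containing the edge from $x$ to $x+e_1$ give
$$\angle_u(N,N')=\phi\sigma_{m,n},\qquad \angle_u(S,S')=\phi\sigma_{m,n-1}.$$
By Lemma 6(1),
$$\pi-\alpha(x+e_1)=\angle_u(N',S')=-\phi\sigma_{m,n}+\angle_u(N,S)+\phi\sigma_{m,n-1}. \tag{7}$$
This is the first equation in (6).

Now let primes refer to $x+e_2$, and put $u=N=-S'$. Then $\angle_u(E,E')=-\psi\sigma_{m,n}$ and $\angle_u(W,W')=-\psi\sigma_{m-1,n}$. Hence
$$\pi-\beta(x+e_2)=\angle_u(W',E')=\psi\sigma_{m-1,n}+\angle_u(W,E)-\psi\sigma_{m,n}, \tag{8}$$
which is the second equation.

*Existence.* Suppose the data are given. For each $x$, take the star with angle $\alpha(x)$ and complete it to four cells with the prescribed chiralities. This defines a block $y_x\colon x+\{-1,0,1\}^2\to\mathbb R^3$, unique up to an orientation-preserving isometry.

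Blocks at adjacent vertices $x,x'$ overlap in two cells with a common edge. Such a pair of cells is determined by its two chiralities and the fold angle at one end of the edge. Apply (7) or (8) inside $y_{x'}$ and compare with (6): the two blocks have the same fold angle at $x$. So they agree on their overlap after a unique orientation-preserving isometry.

The four blocks at the corners of a cell all contain that cell. The product of the four transition isometries around the cell therefore fixes a tetrahedron, and is the identity. Since the plane is simply connected, the blocks can be positioned so that all adjacent blocks agree. The blocks containing a given vertex are indexed by a connected set, so together they define a tiling.

*Uniqueness.* Two tilings with the same data differ on each block by an orientation-preserving isometry. Adjacent blocks share a cell, so all these isometries coincide. ∎

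The definitions give the following transformation rules at corresponding cells and vertices:
$$\begin{array}{c|c|c}\text{mirror image of }y & y(m,-n) & y(n,m)\\ \hline (-\sigma,-\alpha,-\beta) & (\sigma,-\alpha,-\beta) & (-\sigma,-\beta,-\alpha)\end{array} \tag{9}$$
The second operation exchanges $d_+$ and $d_-$, and the third exchanges $a$ and $b$. The system in Proposition 7 is invariant under the transposition described in Theorem 3.

## 3. The possible cells

Fix a nondegenerate tiling. By (3) and Lemma 6, we can define at each vertex
$$\xi=\frac{\tan(\alpha/2)}{\tan(\phi/2)}=\frac{\tan(\psi/2)}{\tan(\beta/2)}\in\mathbb R\setminus\{0\}.$$
The vertex is coplanar if and only if $\xi=\pm1$.

In this coordinate, $\alpha\mapsto\alpha+2\phi$ and $\beta\mapsto\beta+2\psi$ are the Möbius maps with matrices
$$A=\begin{pmatrix}c&c+1\\c-1&c\end{pmatrix},\qquad B=\begin{pmatrix}c'&c'-1\\c'+1&c'\end{pmatrix}.$$
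Both have determinant $1$ and send $-1$ to $1$. Multiplying out gives
$$M:=B^{-1}A=-\mathrm{Id}+(c+c')\begin{pmatrix}1&1\\-1&-1\end{pmatrix}. \tag{10}$$
The last matrix is nilpotent and $c+c'>0$. So $M$ and $M^2$ are parabolic, and each has the single fixed point $\xi=-1$.

Call a lattice edge a *wall* if its two cells have opposite chiralities. Every vertex lies on an even number of walls.

In a cell with $\sigma=1$, call the lower left and upper right corners *sources* and the other two corners *sinks*. If $\sigma=-1$, reverse these roles. Each side of the cell joins a source to a sink. Equations (6) now say:

> Along a side that is not a wall, $\xi$ is unchanged. From source to sink, $\xi$ is mapped by $A$ along a horizontal wall and by $B$ along a vertical wall.

**Lemma 8.** *Every cell is of one of the following types.*

- **O.** *It has no walls, and $\xi$ is constant on it.*
- **C.** *It has exactly two adjacent walls, or four walls. All its corners are coplanar.*
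- **H2.** *Its walls are the two horizontal sides. Then $\phi=\pi/2$, and the values on the two vertical sides are $\xi$ and $-1/\xi$.*
- **H3.** *Its walls are all sides except one vertical side, called the base. Then $2c+c'>1$, and the value $\xi$ on the base satisfies*
$$\xi^2=\frac{2c+c'+1}{2c+c'-1}>1 . \tag{11}$$
- **V2, V3.** *These are the transposes of H2 and H3. Thus V2 requires $\psi=\pi/2$, and $\xi^2<1$ on the horizontal base of a V3 cell.*

*Proof.* Type O is clear. A single wall would give $2\phi=0$ or $2\psi=0$ modulo $2\pi$, which is impossible.

Suppose there are exactly two adjacent walls. Then the three corners other than their common corner have the same value. So the two walls have the same source value $\xi$ and the same sink value $A\xi=B\xi$. By (10), $\xi=-1$, and the sink value is $1$.

Suppose there are four walls, and let $\xi,\xi'$ be the two source values. Then $A\xi=B\xi'$ and $A\xi'=B\xi$, so $M^2\xi=\xi$. Hence $\xi=\xi'=-1$, and both sinks have value $1$.

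Suppose both horizontal sides are walls and some vertical side is not. Let $\xi$ be the value on that side. The opposite side then has source value $A^{-1}\xi$ and sink value $A\xi$. There are two cases.

If the opposite side is not a wall, then $4\phi=0$ modulo $2\pi$. So $\phi=\pi/2$ and $A\xi=-1/\xi$. This is type H2.

If the opposite side is a wall, the condition is $BA^{-1}\xi=A\xi$, that is, $M\xi=A^{-1}\xi$. Put $U=(c+c')(\xi+1)$ and $V=c(\xi-1)$. Then
$$M\binom\xi1=\binom{U-\xi}{-1-U},\qquad A^{-1}\binom\xi1=\binom{V-1}{\xi-V}.$$
The determinant of these two vectors is
$$U(\xi-1)+V(\xi+1)-\xi^2-1=(2c+c'-1)\xi^2-(2c+c'+1).$$
We have $2c+c'+1=(c+c')+(1+c)>0$. So the determinant vanishes if and only if $2c+c'>1$ and (11) holds. This is type H3.

The remaining cases follow by transposition, which replaces $\xi$ by $1/\xi$. ∎

Types H2 and H3 never occur for the same tile, since H2 needs $c=0$ and H3 needs $c>0$.

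**Lemma 9.** *If both ends of some edge are coplanar, then all vertices are coplanar.*

*Proof.* It suffices to show that a cell with two adjacent coplanar corners has four coplanar corners. The property then spreads from cell to cell. This is clear for types O, C, H2 and V2.

An H3 cell has no two adjacent coplanar corners. Indeed, its base angle $\alpha$ differs from $\pm\phi$ by (11), and the other two corners have angles $\alpha-2\phi$ and $\alpha+2\phi$. If both were coplanar, we would have $\alpha-2\phi=\phi$ and $\alpha+2\phi=-\phi$. Then $2\alpha=0$, contrary to Lemma 6(2). The same holds for V3 by transposition. ∎

## 4. Proof of Theorem 3

By Proposition 7, the classification amounts to solving (6).

### 4.1. Noncoplanar tilings

Suppose some vertex is not coplanar. By Lemma 9, there is no cell of type C.

**Step 1: walls do not bend.** Call a vertex a *bend* if it lies on exactly two walls and these are perpendicular. Suppose $x$ is a bend, with horizontal wall $e$ and vertical wall $e'$. Among the four cells at $x$, let $Q$ contain $e$ but not $e'$, let $Q'$ contain $e'$ but not $e$, and let $Q''$ contain both.

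At $x$, the cell $Q$ has a horizontal wall and a vertical side that is not a wall. So $Q$ is of type H2, or of type H3 with $x$ on its base. Likewise, $Q'$ is of type V2, or of type V3 with $x$ on its base.

The combination H3, V3 would give both $\xi(x)^2>1$ and $\xi(x)^2<1$. After a transposition we may therefore assume that $Q$ is of type H2, so that $\phi=\pi/2$.

For such a tile there are no H3 cells. There are no V2 cells either, because $\phi+\psi<\pi$. So at every bend the cells $Q'$ and $Q''$ are of type V3. In particular, $|\xi|<1$ at every bend.

Let $x'$ be the other end of $e$. At $x'$, the edge $e$ and the vertical side of $Q''$ are walls, while the vertical side of $Q$ is not. By parity, the fourth edge is not a wall, so $x'$ is a bend. Hence $|\xi(x)|<1$ and $|\xi(x')|<1$. This contradicts $\xi(x')=-1/\xi(x)$.

**Step 2: the possible patterns.** By Step 1, each vertex lies on no wall, on two collinear walls, or on four walls. So the walls form complete lattice lines. If there are none, $\sigma$ and $\alpha$ are constant, which gives (T2).

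Otherwise, after a transposition, some cell is of type H2 or H3. Its row is bounded by two lines of walls. Hence the cells of this row are all of type H2 or all of type H3.

Suppose they are of type H2. Then $\phi=\pi/2$ and there are no vertical walls. No cell has exactly one wall, so every horizontal line consists of walls. After a translation, $\sigma_{m,n}=(-1)^n$. The solutions of (6) for this pattern are exactly $\alpha(m,n)=\alpha_0+m\pi$. Excluding the degenerate and coplanar values of $\alpha_0$ gives (T4).

Suppose they are of type H3. Then exactly every second vertical line consists of walls. Every cell of the lattice has exactly one vertical wall, so every cell is of type H3. After a translation, $\sigma_{m,n}=(-1)^{n+\lceil m/2\rceil}$.

For this pattern, the line $m=0$ contains no wall, so $\alpha$ has a constant value $\alpha_0$ on it. The first equation in (6) then gives the formula for $\alpha$ in (T3). The second equation holds trivially for even $m$. For odd $m$ it is exactly the condition $BA^{-1}\xi=A\xi$ from the proof of Lemma 8. It is therefore equivalent to $2c+c'>1$ together with
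$$\tan^2\frac{\alpha_0}2=\frac{1-c}{1+c}\cdot\frac{2c+c'+1}{2c+c'-1},$$
that is, $\cos\alpha_0=\gamma$. This implies $\alpha_0\notin\{0,\pi\}$. The remaining requirement $\alpha_0\pm2\phi\notin\{0,\pi\}$ means $\gamma\ne\pm\cos2\phi$. We obtain exactly (T3), and these tilings are noncoplanar by (11).

### 4.2. Coplanar tilings

Now $\xi=\pm1$, $\alpha=\phi\xi$ and $\beta=\psi\xi$ everywhere. Define $w\colon\mathbb Z^2\to\{\pm1\}$ by
$$w(m+n,m-n)=\xi(m,n),\qquad w(m+n+1,m-n)=\sigma_{m,n},$$
and put
$$\Delta(i,j)=w(i+1,j+1)+w(i,j+1)-w(i+1,j)-w(i,j)\in\{0,\pm2,\pm4\}.$$
Equations (6) become
$$\phi\,\Delta(i,j)\in2\pi\mathbb Z\quad(i+j\text{ even}),\qquad \psi\,\Delta(i,j)\in2\pi\mathbb Z\quad(i+j\text{ odd}).$$
The values $\pm2$ are impossible. The values $\pm4$ are allowed exactly when the relevant dihedral angle is $\pi/2$.

Since $\Delta\in4\mathbb Z$, the product of the four values of $w$ on each unit square is $1$. Hence $w(i,j)=f(i)g(j)$ for some $f,g\colon\mathbb Z\to\{\pm1\}$. Then
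$$\Delta(i,j)=\big(f(i+1)+f(i)\big)\big(g(j+1)-g(j)\big),$$
which is nonzero exactly on $I\times J$. So the solutions are exactly (T1a) and (T1b).

If $\sigma$ is invariant under the shift by $(1,1)$, then $f$ has period $2$, so $I$ is $\emptyset$ or $\mathbb Z$. The same holds for the shift by $(1,-1)$ and the set $J$. In (T1b), each of $I$ and $J$ is nonempty and lies in one parity class. So $\sigma$ has neither invariance.

It remains to identify (T1a). The condition $I=\emptyset$ says that $\sigma_{m,n}=-\xi(m,n)$ is an arbitrary function of $m-n$.

Consider the corrugation (2), and put $v=(0,0,d_+)$ and $j=m-n$. We have $D_1y+D_2y=2v$, and the horizontal component of $D_1y$ is $\Gamma_{j+1}-\Gamma_{j-1}\ne0$. So the corrugation is nondegenerate. The four neighbours of a vertex lie on two parallel lines, so it is coplanar.

Its chirality $\sigma_{m,n}=\operatorname{sgn}\det(E,N,v)$ records the turning direction of $\Gamma$ at $j$, which is arbitrary. Since $bS=aE-v$,
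$$\xi(m,n)=\operatorname{sgn}\det(E,N,S)=-\sigma_{m,n}.$$
By the uniqueness in Proposition 7, the tilings with $I=\emptyset$ are exactly the corrugations (2). By (9), the substitution $n\mapsto-n$ converts the case $J=\emptyset$ into the case $I=\emptyset$ with the diagonals exchanged.

### 4.3. Noncoplanar tilings roll up

Up to transposition, the data in (T2)–(T4) are periodic under a lattice $\Lambda$. Take $\Lambda=\mathbb Z^2$ in (T2) and $\Lambda=4\mathbb Z\times2\mathbb Z$ otherwise. By Proposition 7, for $\lambda\in\Lambda$ there is an orientation-preserving isometry $G_\lambda$ with $y(x+\lambda)=G_\lambda y(x)$ for all $x$. The image of $y$ affinely spans $\mathbb R^3$, so $\lambda\mapsto G_\lambda$ is a homomorphism.

Some $G_\lambda$ is not a translation. In (T2), the cells would otherwise be flat. In (T3) and (T4), if $G_{2e_2}$ were a translation, then $D_2y$ would be constant, and so would $\cos\alpha$ by (5). In (T3) this gives $\sin\alpha_0\sin2\phi=0$, which is false since $\alpha_0\notin\{0,\pi\}$ and $0<c<1$. In (T4) it gives $\cos\alpha_0=0$, which is excluded.

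Such a $G_\lambda$ is a rotation or a screw motion and has a unique axis. All the other isometries commute with it and therefore preserve this axis. So the distance from $y(x)$ to the axis is $\Lambda$-periodic, hence bounded.

The group $2\Lambda$ acts on the axis by translations, through a homomorphism $\tau\colon2\Lambda\to\mathbb R$. As $2\Lambda$ has rank two, $|\tau(\lambda)|\le1$ for infinitely many $\lambda$. The corresponding points $y(\lambda)$ lie in a bounded set, so $y$ is not proper. This completes the proof of Theorem 3. ∎

## 5. Squares

### Proof of Theorem 1

For the square, (4) gives
$$c=c'=\frac{1-\mu}{1+\mu}\in(0,1).$$
So (T1b) and (T4) do not occur, and (T1a) is family (a). We identify the other two types.

**Helical tubes.** In (b), $s/R<2$ is equivalent to $s^2<1$, and similarly for $t$. So $\omega_1$ and $\omega_2$ are well defined. We have
$$R^2\sin^2\omega_1=2Rs-s^2=\frac{s(1-s^2)}{s+t},\qquad R^2\sin^2\omega_2=\frac{t(1-t^2)}{s+t}.$$
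Hence $R^2\sin\omega_1\sin\omega_2=\tau_1\tau_2$. The edge vectors at the origin are
$$E,W=(-s,\ \pm R\sin\omega_1,\ \pm\tau_1),\qquad N,S=(-t,\ \pm R\sin\omega_2,\ \mp\tau_2).$$
They are distinct unit vectors, and consecutive ones have inner product $st=\mu$. Lattice shifts act on $y$ by screw motions. So $y$ is a nondegenerate tiling with constant $\sigma$ and $\alpha$. It is coplanar exactly when $s=t$.

By (5), $2t^2=1+\mu^2-(1-\mu^2)\cos\alpha$. As $t$ runs through $(\mu,1)$, $\cos\alpha$ runs through $(-1,1)$. The first two operations in (9) produce all sign combinations of $(\sigma,\alpha)$. Thus (b) accounts for all tilings with constant data, and in particular for (T2).

**Existence and uniqueness in (T3).** The condition $2c+c'>1$ becomes $c>1/3$, that is, $\mu<1/2$. Also $\gamma=(3c^2-1)/(2c)$. The equation $\gamma=\pm(2c^2-1)$ factors as
$$(c\mp1)(4c^2\pm c-1)=0 .$$
Its solutions in $(0,1)$ are $c=(\sqrt{17}\mp1)/8$. They correspond to $\mu=(5-\sqrt{17})/2$ and $\mu=(5-\sqrt{17})/4$, respectively. So (T3) occurs exactly for the angles stated in (c).

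By (9), the two choices $\pm\alpha_0$ are related by a reflection and the shift by $e_2$. The transposed tilings arise from $y(n,m)$ and a reflection. So there is just one tiling of type (T3), up to isometries and lattice symmetries.

**The formula for the bellows.** Let $\mu<1/2$ and let $y$ be given by (c). Put
$$h=(1-c)r=\frac{\sqrt{\mu(1-2\mu)}}d .$$
Direct substitution gives
$$h\eta=L\zeta,\qquad h^2+\eta^2+L^2+\zeta^2=1,\qquad 4crh=1-2\mu .$$
For real $\rho,\rho'$ we have $|\rho e^{i\omega}-\rho'|^2=(\rho-\rho')^2+4(1-c)\rho\rho'$.

Every horizontal edge and every diagonal has one end with $m$ even. Their squared lengths are, respectively,
$$(h\pm\eta)^2+(L\mp\zeta)^2=1,\qquad (h\mp\eta)^2+4h(cr\pm\eta)+(L\mp\zeta)^2=2-2\mu .$$
The vertical edges with $m$ even and $m$ odd have squared lengths
$$4hr+4\zeta^2=\frac{1-2\mu}c+\frac{2\mu^2}{1-\mu}=1,\qquad 4\eta^2+4(1-c)(c^2r^2-\eta^2)=c\,(4\eta^2+1-2\mu)=1 .$$
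So $y$ is a tiling.

For even $m$, both $D_1y$ and $D_2y$ are nonzero. For odd $m$,
$$|D_1y|=2|L-\epsilon\zeta|,\qquad |D_2y|=2|cr+\epsilon\eta|\sin\omega .$$
Now $L=\zeta$ is equivalent to $\mu^2-5\mu+2=0$, and $cr=\eta$ is equivalent to $(1+\mu)(2\mu^2-5\mu+1)=0$. So $y$ is nondegenerate apart from the same two exceptional values of $\mu$.

Since $|D_2y|$ is not constant, neither is $\cos\alpha$. Hence $y$ is not of type (T1) or (T2). It is therefore the unique tiling of type (T3). ∎

### Proof of Corollary 2

An injective tiling by squares is nondegenerate. If it is also proper, Theorem 3 shows that it is of type (T1), hence a corrugation. This proves part 1.

A tiling of type (T2) has no coplanar vertex. In (T3) we have $\alpha_0\ne\pm\phi$, so there is a coplanar vertex if and only if $\alpha_0=\pm3\phi$. This is the equation
$$\frac{3c^2-1}{2c}=4c^3-3c,\qquad\text{equivalently}\qquad (c^2-1)(8c^2-1)=0 .$$
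Its only solution in $(0,1)$ is $c=1/\sqrt8$, that is, $\mu=(9-4\sqrt2)/7$. This value is less than $1/2$ and is not exceptional, so the bellows exists there. This proves part 2. ∎

## 6. Proof of Theorem 4

Put $v_\pm=(1,\pm1)$. By Theorem 3 and §4.2, the chirality patterns of exact nondegenerate tilings are:

- all patterns invariant under $v_+$ or under $v_-$, in which every cell has an even number of walls;
- the domino patterns allowed by (T3), in which every cell has three walls.

For small $\varepsilon$, every cell of $y$ is nonflat, so its pattern $\sigma$ is defined. A *window* is a $5\times5$ block of cells.

We claim that, for $\varepsilon$ small enough, $\sigma$ agrees on each window with some exact pattern. Otherwise there are maps $y_l$ with errors tending to zero, each with a bad window. Translate so that this window is centred at the cell $(0,0)$ and $y_l(0)=0$. A subsequence converges pointwise to an exact tiling with $|D_1y\times D_2y|\ge\delta$. The chiralities in the window eventually equal those of the limit, a contradiction.

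It remains to show that a pattern with this local property is an exact pattern.

Suppose some cell has three walls. The window centred at it comes from a domino pattern, so its four neighbours also have three walls. By induction, every window comes from an allowed domino pattern. A domino pattern is determined by any $3\times3$ block. So adjacent windows come from the same pattern, and $\sigma$ is that pattern.

Otherwise, every window comes from a pattern invariant under $v_+$ or $v_-$. Suppose $\sigma$ itself has neither invariance. Choose cells $z,z'$ with
$$\sigma_z\ne\sigma_{z+v_-},\qquad \sigma_{z'}\ne\sigma_{z'+v_+}.$$
The window centred at $z$ must come from a $v_+$-invariant pattern. So the first inequality also holds at $z\pm v_+$, and by induction on all of $z+\mathbb Zv_+$. Likewise, the second inequality holds on all of $z'+\mathbb Zv_-$.

These two lines contain cells $u$ and $u'$ with $u'-u\in\{0,e_1\}$. The window centred at $u$ contains $u$, $u+v_-$, $u'$ and $u'+v_+$. It therefore violates both invariances, a contradiction. ∎
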